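# A short proof of the consistency of thresholded PCA with fixed sample size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shen, Shen and Marron showed that thresholding the first sample principal component consistently estimates a sparse leading eigenvector when the sample size is fixed and the dimension grows. This holds even when ordinary PCA is asymptotically orthogonal to the truth. We give a half-page proof, based on comparing the leading singular vector of the data with that of the noise alone. The proof gives a finite-sample bound, removes the mixing, sphericity, trace and minimum-loading hypotheses, and doubles the exponent in the convergence rate. Two short further arguments cover all iterates of the Shen–Huang algorithm and the companion inconsistency theorem.

## 1. The theorem and previous work

Let $X$ be a $d\times n$ matrix with independent $N(0,\Sigma)$ columns. Let $\lambda_1\ge\dots\ge\lambda_d\ge0$ be the eigenvalues of $\Sigma$, with $\lambda_2>0$. Let $u$ be a unit eigenvector for $\lambda_1$, with support $S$ of size $s$. Let $v\in\mathbb R^n$ be a leading unit eigenvector of $X^\top X$. All eigenvectors are chosen measurably, and $\|\cdot\|$ is the Euclidean norm.

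A *thresholding rule at level* $\tau>0$ is a measurable function $T:\mathbb R\to\mathbb R$ such that
$$
T(x)=0\ \text{ if }|x|\le\tau,\qquad |T(x)-x|\le\tau\ \text{ for all }x .
$$
Examples are hard thresholding, $T(x)=x\mathbf 1\{|x|>\tau\}$, soft thresholding and SCAD. Applying $T$ to each coordinate, define
$$
\hat u=\frac{T(Xv)}{\|T(Xv)\|},
$$
with $\hat u=0$ if $T(Xv)=0$.

We write $\angle(x,y)\in[0,\pi/2]$ for the angle between the lines spanned by $x$ and $y$, and set it to $\pi/2$ if either vector is zero. Then
$$
\|x\|\sin\angle(x,y)\le\|x-y\|, \tag{1}
$$
because the left side is the distance from $x$ to the span of $y$.

The following is the main theorem of Shen, Shen and Marron [1, Theorem 2.2]. Their threshold $\lambda$ is our $\tau$. All theorem numbers and comparisons refer to the arXiv version of [1].

**Theorem A.** *Fix $n$ and let $d\to\infty$. Let $S=\{1,\dots,\lfloor d^\beta\rfloor\}$, let $T$ be hard thresholding, and assume:*

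- *(a) $\lambda_1\asymp d^\alpha$, $\lambda_2\asymp d^\theta$ and $\sum_{i\ge2}\lambda_i\asymp d$, where $0\le\theta<\alpha\le1$.*
- *(b) $\limsup\lambda_1/\sum_{i\ge2}\lambda_i<\infty$ and $\sum_i\lambda_i^2/(\sum_i\lambda_i)^2\to0$.*
- *(c) $\max_{i\in S}|u_i|^{-1}\asymp d^{\eta/2}$, where $0\le\eta<\alpha$.*
- *(d) The entries of $(m_{kl})=\Sigma-\lambda_1uu^\top$ satisfy $|m_{kl}|\le\sqrt{m_{kk}m_{ll}}\,\rho_{|k-l|}$ for distinct $k,l\in S$, where $\rho_t<1$ for $t>1$ and $\rho_t\log t\to0$.*
- *(e) $(\log d)^\delta d^{\theta/2}\le\tau\le d^{\gamma/2}$, where $\delta>1/2$ and $\theta<\gamma<\alpha-\eta$.*

*Then $\angle(\hat u,u)\to0$ in probability.*

By contrast, Jung and Marron [2] showed that in this setting, for $\alpha<1$, the angle between $u$ and the ordinary sample principal component tends to $\pi/2$.

**The existing proof.** The argument in [1, Section 7.1] bounds the numerator and denominator of $|\hat u^\top u|$ from both sides, using four remainder estimates. It relies on three outside ingredients:

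- extreme-value theory for dependent Gaussian sequences [3];
- limit theorems for $X^\top X$, with separate cases $\alpha<1$ and $\alpha=1$ [2, 4];
- a theorem on continuity of eigenvectors.

I know of no simpler proof in the literature. Later papers, such as [5, 6], cite [1] for the result. The consistency theorems of Johnstone and Lu [7], Ma [8], and Yata and Aoshima [5] concern different estimators and let $n\to\infty$.

## 2. What is new

Put
$$
p=2nd\exp\Big(-\frac{\tau^2}{2n\lambda_2}\Big),\qquad \kappa=\tau\sqrt{\frac{s}{\lambda_1}} .
$$

**Theorem 1.** *For all $n$, $d$ and $\Sigma$ as in the first paragraph of Section 1, every thresholding rule at level $\tau$, and every $\varepsilon>0$,*
$$
\mathbb P\big(\sin\angle(\hat u,u)>\varepsilon\big)\le p+\frac{2\kappa}{\varepsilon}.
$$

Section 3 proves this bound and deduces Theorem A. The proof uses three facts about Gaussians: uncorrelated jointly Gaussian vectors are independent, the standard normal density is less than $1/2$, and $\mathbb P(|N(0,1)|>t)\le2e^{-t^2/2}$. It uses no limit theorem or perturbation bound, and it has no case distinction on $\alpha$.

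The new ingredient is the comparison in Step 1. As linear algebra, it is the familiar exchange argument between the maximizers of two objectives. Here it shows that $v$ captures at least as much signal as a direction independent of the signal. Such a direction is rarely almost orthogonal to the signal, a fact also used to analyse the randomly started power method [9].

Steps 2 and 3 are the standard device of thresholding above the largest noise coordinate, as in Donoho and Johnstone [10]. The abstract description of thresholding rules follows [11].

## 3. The proof

**Proof of Theorem 1.** Set $z=X^\top u$ and $H=(I-uu^\top)X$. For every $q\in\mathbb R^n$ we have the orthogonal decomposition
$$
Xq=(z^\top q)\,u+Hq . \tag{2}
$$
The vector $z\sim N(0,\lambda_1I_n)$ is independent of $H$, because $(I-uu^\top)\Sigma u=0$. The columns of $H$ have covariance $\Sigma-\lambda_1uu^\top$, so each entry of $H$ is a centred Gaussian of variance at most $\lambda_2$.

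*Step 1: the signal.* Let $b$ be a leading unit eigenvector of $H^\top H$, chosen as a function of $H$ alone. Among unit vectors $q$, the vector $v$ maximizes $\|Xq\|$ and $b$ maximizes $\|Hq\|$. Hence, by (2),
$$
(z^\top v)^2=\|Xv\|^2-\|Hv\|^2\ \ge\ \|Xb\|^2-\|Hb\|^2=(z^\top b)^2 . \tag{3}
$$
Since $b$ is independent of $z$, we have $z^\top b\sim N(0,\lambda_1)$. Therefore
$$
\mathbb P\big(|z^\top v|\le t\big)\le t/\sqrt{\lambda_1}\qquad\text{for all }t>0. \tag{4}
$$

*Step 2: the noise.* Let $E$ be the event that every row of $H$ has norm at most $\tau$. If $E$ fails, one of the $nd$ entries of $H$ exceeds $\tau/\sqrt n$ in absolute value. The union bound gives $\mathbb P(E^c)\le p$.

*Step 3: thresholding.* Suppose $E$ holds, and let $q$ be any unit vector. By (2) and Cauchy–Schwarz, $(Xq)_i$ is within $\tau$ of $(z^\top q)u_i$ for every $i$. Thus $T(Xq)_i=0$ for $i\notin S$, and $T(Xq)_i$ is within $2\tau$ of $(z^\top q)u_i$ for $i\in S$. By (1),
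$$
|z^\top q|\,\sin\angle\big(T(Xq),u\big)\le\big\|T(Xq)-(z^\top q)u\big\|\le2\tau\sqrt s . \tag{5}
$$

Take $q=v$. If $\sin\angle(\hat u,u)>\varepsilon$, then either $E$ fails or $|z^\top v|\le2\tau\sqrt s/\varepsilon$. By Step 2 and (4), these events have probabilities at most $p$ and $2\kappa/\varepsilon$. ∎

**Proof of Theorem A.** By (a) and (e), $\tau^2/\lambda_2\ge c(\log d)^{2\delta}$ for some $c>0$ and all large $d$. Since $2\delta>1$, we get $p\to0$.

Next, $s\min_{i\in S}u_i^2\le1$, so (c) gives $s=O(d^\eta)$. Hence $\kappa=O(d^{(\gamma+\eta-\alpha)/2})\to0$. Apply Theorem 1. ∎

This completes the proof of the main theorem. The remaining sections give consequences and complements.

## 4. Weaker hypotheses and a faster rate

**Corollary 2.** *Fix $n$ and suppose that $\tau^2/(\lambda_2\log d)\to\infty$. Then, for any thresholding rules at these levels,*
$$
1-|\hat u^\top u|\le\sin^2\angle(\hat u,u)=O_P\big(\tau^2s/\lambda_1\big).
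$$
*In particular, $\hat u$ is consistent whenever*
$$
\lambda_2\log d\ \ll\ \tau^2\ \ll\ \lambda_1/s .
$$

*Proof.* The hypothesis gives $p\to0$. Theorem 1 with $\varepsilon=M\kappa$ gives $\mathbb P(\sin\angle(\hat u,u)>M\kappa)\le p+2/M$ for every $M>0$. Finally, $1-x\le1-x^2$ on $[0,1]$. ∎

So conditions (b) and (d), the trace condition in (a), and the restriction $\alpha\le1$ are unnecessary. Condition (c) can be dropped too, with the range of $\gamma$ in (e) enlarged to $\theta<\gamma<\alpha-\beta$.

**Rate.** In the setting of Theorem A, suppose that $\tau=o(d^{(\alpha-\eta-\varsigma)/2})$. Theorem 2.3 of [1] states that $1-|\hat u^\top u|=o_P(d^{-\varsigma/2})$. Here $\tau^2s/\lambda_1=o(d^{-\varsigma})$, so Corollary 2 gives the stronger bound $o_P(d^{-\varsigma})$.

**Support recovery.** Let $\mu=\min_{i\in S}|u_i|$. By Step 3, the support of $\hat u$ is exactly $S$ if $E$ holds and $|z^\top v|\mu>2\tau$. By (4),
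$$
\mathbb P(\operatorname{supp}\hat u\ne S)\le p+\frac{2\tau}{\mu\sqrt{\lambda_1}} .
$$
This tends to zero under the hypotheses of Theorem A.

## 5. All iterates of regularized sparse PCA

The algorithm of Shen and Huang [12] starts from $v^{(0)}=v$ and computes
$$
u^{(k)}=\frac{T(Xv^{(k)})}{\|T(Xv^{(k)})\|},\qquad
v^{(k+1)}=\frac{X^\top u^{(k)}}{\|X^\top u^{(k)}\|},\qquad k\ge0 .
$$
In [1, Section 3], consistency at every step is obtained under the extra condition $\alpha-\eta-\theta>1-\alpha$, which forces $\alpha>1/2$. Because (5) holds for all $q$ at once, we can drop this condition and treat all steps simultaneously.

**Theorem 3.** *In the setting of Theorem 1, let $0<\varepsilon\le1/2$. With probability at least $1-p-4\kappa/\varepsilon$, all iterates are well defined and, for every $k\ge0$,*
$$
\operatorname{supp}u^{(k)}\subseteq S,\qquad
\sin\angle(u^{(k)},u)\le\varepsilon,\qquad
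\sin\angle(v^{(k+1)},z)\le\varepsilon .
$$

*Proof.* Put $r=\tau\sqrt s$ and $a=|z^\top v|$, so that $a\le\|z\|$. Work on the event $E\cap\{a>4r/\varepsilon\}$, which has the required probability by Step 2 and (4). We show by induction that $v^{(k)}$ is defined and $|z^\top v^{(k)}|\ge a/2$, obtaining the three conclusions along the way. The case $k=0$ is immediate.

Assume the claim for $k$. By Step 3, $T(Xv^{(k)})$ is supported in $S$ and
$$
\sin\angle\big(T(Xv^{(k)}),u\big)\le4r/a<\varepsilon\le1/2 .
$$
Thus $T(Xv^{(k)})\ne0$, the vector $u^{(k)}$ is defined, and $|u^\top u^{(k)}|\ge1/2$.

The rows of $H$ have norm at most $\tau$, and $u^{(k)}$ is a unit vector supported in $S$. Therefore
$$
\big\|X^\top u^{(k)}-(u^\top u^{(k)})z\big\|=\|H^\top u^{(k)}\|\le\tau\sum_{i\in S}|u^{(k)}_i|\le r .
$$
By (1),
$$
\sin\angle(X^\top u^{(k)},z)\le2r/\|z\|\le2r/a<\varepsilon\le1/2 .
$$
Hence $v^{(k+1)}$ is defined and $|z^\top v^{(k+1)}|\ge\|z\|/2\ge a/2$. ∎

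When $p\to0$ and $\kappa\to0$, taking $\varepsilon=M\kappa$ gives
$$
\sup_{k\ge0}\big(1-|u^\top u^{(k)}|\big)=O_P(\kappa^2),\qquad
\sup_{k\ge1}\sin\angle(v^{(k)},z)=O_P(\kappa).
$$
These bounds contain the conclusions of Theorems 3.1–3.5 of [1] for the iterates of the algorithm. As usual, convergence of $v^{(k)}$ to $z/\|z\|$ is understood up to sign.

## 6. Inconsistency of the oracle estimator

Let $X_S$ be $X$ with the rows outside $S$ set to zero. The oracle estimator $\hat u^{\rm OR}$ of [1] is a leading unit eigenvector of $X_SX_S^\top$.

**Proposition 4.** *If $\lambda_d>0$, then for every $\varepsilon>0$,*
$$
\mathbb P\big(|u^\top\hat u^{\rm OR}|>\varepsilon\big)\le\frac8s+\frac{2n\lambda_1}{\varepsilon^2s\lambda_d}.
$$

*Proof.* Let $\sigma$ be the largest singular value of $X_S$, and choose a unit vector $q$ with $X_Sq=\sigma\hat u^{\rm OR}$. Since $X_S^\top u=z$,
$$
\sigma\,|u^\top\hat u^{\rm OR}|=|z^\top q|\le\|z\| .
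$$

Now $\sigma^2$ is at least the squared norm of the first column of $X_S$. That squared norm can be written as $g^\top\Sigma_{SS}\,g$ with $g\sim N(0,I_s)$, so it is at least $\lambda_d\|g\|^2$. The variable $\|g\|^2$ has mean $s$ and variance $2s$, so Chebyshev's inequality gives $\mathbb P(\sigma^2<s\lambda_d/2)\le8/s$.

If $\sigma^2\ge s\lambda_d/2$ and $|u^\top\hat u^{\rm OR}|>\varepsilon$, then $\|z\|^2>\varepsilon^2s\lambda_d/2$. Since $\mathbb E\|z\|^2=n\lambda_1$, Markov's inequality gives the second term. ∎

Fix $n$, and suppose that $\lambda_1\asymp d^\alpha$, $\lambda_d\asymp1$ and $s=\lfloor d^\beta\rfloor$ with $\beta>\alpha\ge0$. Then $\angle(\hat u^{\rm OR},u)\to\pi/2$ in probability. This is Theorem 4.1 of [1], without its trace condition or its hypothesis $\theta<\beta/2$.

## 7. Two remarks on the comparison (3)

**It fills a gap in the original argument.** The argument in [1] also needs $|w^\top v|$ to be bounded away from zero in probability, where $w=z/\sqrt{\lambda_1}$. For $\alpha<1$, the arXiv text infers this from the convergence of a rescaled $X^\top X$ to $I_n$, together with continuity of eigenvectors.

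That convergence alone is not enough. For $n\ge2$, the matrices $I_n-d^{-1}ww^\top$ also tend to $I_n$, yet all their leading eigenvectors are orthogonal to $w$. Step 1 supplies the required bound by using that the rank-one term in $X^\top X=H^\top H+zz^\top$ is positive semidefinite and independent of $H$.

**It is asymptotically sharp.** Fix $n\ge2$. Let $\lambda_2=\dots=\lambda_d=1$ and $\lambda_1=d^\alpha$ with $0<\alpha<1/2$. Then $H^\top H$ is a sum of $d-1$ independent matrices $gg^\top$ with $g\sim N(0,I_n)$, and $d^{-1/2}zz^\top\to0$ in probability. By the central limit theorem,
$$
\big(w,\ d^{-1/2}(X^\top X-(d-1)I_n)\big)\ \Rightarrow\ (w,G),
$$
where $G$ is a Gaussian orthogonal ensemble matrix independent of $w$.

Almost surely $G$ has simple spectrum, so the leading eigenprojection is continuous at $G$. Hence $(w,vv^\top)\Rightarrow(w,\omega\omega^\top)$, where $\omega$ is uniform on the unit sphere and independent of $w$. In particular,
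$$
|z^\top v|/\sqrt{\lambda_1}\ \Rightarrow\ |N(0,1)|,
$$
which is exactly the law of the lower bound $|z^\top b|/\sqrt{\lambda_1}$.

In this range $v$ does not approach the direction of $z$, so Theorem A cannot be proved by showing that it does. Thresholding succeeds because even an independent direction in $\mathbb R^n$ captures enough of the signal.
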